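\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gsf}{\mathsf G}
\newcommand{\Osf}{\mathsf O}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
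\newtheorem{question}{Question}
\numberwithin{equation}{section}

\title[Centering and local Poincar\'e constants]{The role of centering in the integral representation by local Poincar\'e constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the formula of Arroyo-Rabasa, Bonicatto and Del Nin that expresses the small-scale limit of a mean oscillation functional on $BV$ as the integral of a local Poincar\'e constant $p_f^\tau$. The parameter $\tau\in[0,1]$ measures how far from the center of a cube the base point may lie. The formula was known for $\tau<1$ close enough to $1$, depending on the dimension. We prove it for all $\tau\in[\frac12,1)$ in every dimension, and for $\tau>\sqrt5-2$ on the line. We then show that restrictions at both ends of the range are necessary. The formula is false for $\tau=1$ in every dimension $n\ge2$, which answers an open question of those authors. It is also false for $\tau<\frac1{24}$, and so for centered cubes, in every dimension.
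\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Q\subset\R^n$ be an open cube of sidelength $\ell(Q)$ and arbitrary orientation. The mean oscillation of $f\in BV(Q)$ and its rescaled version are
\[
\Osc(f,Q):=\fint_Q\Big|f-\fint_Qf\Big|\,dx,\qquad \Osf(f,Q):=\ell(Q)^{n-1}\Osc(f,Q).
\]
The sharp Poincar\'e--Wirtinger inequality on cubes (see \cite{Had,ABBF}) states that
\begin{equation}\label{eq:poincare}
\Osf(f,Q)\le\tfrac12|Df|(Q).
\end{equation}

Several works ask how much of the total variation is recovered by adding up the left-hand side over small disjoint cubes. Following Bourgain et al.~\cite{BBM}, Ambrosio et al.~\cite{ABBF} maximized this sum over cubes of a common sidelength $\eps$, and characterized the perimeter through the limit $\eps\to0$. For $SBV$ functions the limit is $\frac14|D^af|+\frac12|D^jf|$, where $D^af$ and $D^jf$ are the absolutely continuous and jump parts of $Df$ \cite{FMS,DFP}. For general $BV$ functions the lower limit is at least $\frac14|Df|$ \cite{PS,FMS2}, and this is also the $\Gamma$-limit \cite{ABD0}. However, a Cantor part $D^cf$ can prevent pointwise convergence.

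\subsection*{The relaxed functional and local Poincar\'e constants}
Arroyo-Rabasa, Bonicatto and Del Nin \cite{ABD} restored convergence by letting the sidelengths vary. For an open set $\Omega\subset\R^n$, let $\Hcal_{\le\eps}(\Omega)$ be the class of all families of disjoint cubes $Q\subset\Omega$ with $\ell(Q)\le\eps$. For $f\in BV_\loc(\Omega)$ they set
\[
\Gsf_\eps(f,\Omega):=\sup_{\Fcal\in\Hcal_{\le\eps}(\Omega)}\sum_{Q\in\Fcal}\Osf(f,Q),\qquad
\Gsf(f,\Omega):=\lim_{\eps\to0}\Gsf_\eps(f,\Omega).
\]
They showed that $\Gsf(f,\cdot)$ extends to a measure with a density $g_f$ with respect to $|Df|$. This density is described by means of the \emph{Poincar\'e quotient}
\[
P_f(Q):=\frac{\Osf(f,Q)}{|Df|(Q)},
\]
which we take to be $0$ when $|Df|(Q)=0$. Let $\tau Q$ be the image of $Q$ under the homothety of ratio $\tau$ about its center. For $\tau\in[0,1]$, the \emph{local $\tau$-Poincar\'e constant} is
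\[
p_f^\tau(x):=\lim_{\eps\to0}P_f^\tau(x,\eps),\qquad
P_f^\tau(x,\eps):=\sup\{P_f(Q):Q\subset\Omega,\ x\in\tau Q,\ \ell(Q)\le\eps\}.
\]
It is non-decreasing in $\tau$. The value $\tau=0$ corresponds to cubes centered at $x$, and $\tau=1$ to all cubes containing $x$.

\subsection*{The integral representation problem}
The problem is to decide for which $\tau$ one has
\begin{equation}\label{eq:rep}
\Gsf(f,\Omega)=\int_\Omega p_f^\tau\,d|Df|.
\end{equation}
The main theorem of \cite{ABD} (Theorem~1.1 there) provides a constant $\tau(n)\in(0,1)$ such that \eqref{eq:rep} holds for $\tau(n)\le\tau<1$. For $n=1$ the formula also holds with $\tau=1$ \cite[Theorem~1.2]{ABD}. The case $\tau=1$, $n\ge2$ is posed there as an open question, and \cite[Remark~5.2]{ABD} leaves open whether one can take $\tau(n)=0$. Arroyo-Rabasa and Conti \cite{AC} have since addressed a different question from \cite{ABD}, proving that a function of one variable with quotient $\frac14$ on every interval is affine. We know of no later progress on the range of $\tau$.

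Our first result gives an explicit range that does not depend on the dimension.

\begin{theorem}\label{thm:main}
Let $f\in BV_\loc(\Omega)$, and assume that
\begin{equation}\label{eq:range}
\tfrac12\le\tau<1,\qquad\text{or}\qquad n=1\ \text{ and }\ \sqrt5-2<\tau<1.
\end{equation}
Then $g_f=p_f^\tau$ at $|Df|$-almost every point, and \eqref{eq:rep} holds.
\end{theorem}

\subsection*{Failure at the two ends}
Our second result answers the question about $\tau=1$ in the negative. Thus the condition $\tau<1$ in Theorem~\ref{thm:main} is sharp for $n\ge2$.

\begin{theorem}\label{thm:uncentered}
For every $n\ge2$ there is $f\in BV_\loc(\R^n)$ with $D^cf\neq0$ such that
\[
g_f=\frac{15}{32}\quad\text{and}\quad p_f^1=\frac12\qquad\text{$|D^cf|$-almost everywhere.}
\]
In particular, for every bounded open set $\Omega$,
\[
\int_\Omega p_f^1\,d|Df|\ge\Gsf(f,\Omega)+\frac1{32}|D^cf|(\Omega).
\]
\end{theorem}

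A positive lower bound on $\tau$ is needed as well, even on the line.

\begin{theorem}\label{thm:centered}
For every $n\ge1$ there is a non-constant continuous $F\in BV_\loc(\R^n)$ such that, for all $0\le\tau<\frac1{24}$,
\[
p_F^\tau<g_F=\frac{15}{32}\qquad\text{$|DF|$-almost everywhere.}
\]
\end{theorem}

Let $\Tcal_n$ be the set of $\tau\in[0,1]$ for which \eqref{eq:rep} holds for all open $\Omega\subset\R^n$ and all $f\in BV_\loc(\Omega)$. It is an interval, because $p_f^\tau$ is monotone in $\tau$. Together with \cite[Theorem~1.2]{ABD}, the three theorems give the following.

\begin{corollary}\label{cor:range}
We have $(\sqrt5-2,1]\subset\Tcal_1\subset[\frac1{24},1]$, and
\[
[\tfrac12,1)\subset\Tcal_n\subset[\tfrac1{24},1)\qquad\text{for every $n\ge2$.}
\]
\end{corollary}

We do not determine the exact left endpoint of $\Tcal_n$.

\subsection*{Comments on the proofs}
From \cite{ABD} we take the inequality $p_f^\tau\le g_f$, and the plan of proving the converse through almost optimal families whose cubes carry a fixed fraction of their variation in $\tau Q$. There, a cube is discarded because its quotient is below $\frac18$, which forces $\tau$ to be large. We compare a cube with its own subcubes instead. On most small cubes $f$ is close to a monotone function of one direction, a standard fact also used in \cite{ABD0,ABD}. If such a function is constant on $\frac12Q$ but not on $Q$, then bisecting all sides of $Q$ strictly increases the sum of the oscillations.

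Both counterexamples start from a periodic profile whose optimal intervals are centered in a flat piece. We repeat it along widely separated scales, as is done with a different profile in \cite[Appendix~B]{ABD}. Rotated cubes are controlled in part by transporting a Gaussian inequality to the cube, a known device (see \cite{BM}). For Theorem~\ref{thm:uncentered} we add small oblique jumps in the gaps of the Cantor set. A rotated cube can be bisected by such a jump while meeting the Cantor set only near a corner.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects preliminary estimates. Section~\ref{sec:gap} treats monotone functions with a central gap. In Section~\ref{sec:good} we construct good families of cubes, and in Section~\ref{sec:upper} we prove Theorem~\ref{thm:main}. The periodic profile is studied in Section~\ref{sec:periodic}. Theorems~\ref{thm:centered} and~\ref{thm:uncentered} are proved in Sections~\ref{sec:centered} and~\ref{sec:uncentered}. Section~\ref{sec:questions} lists two questions, and Appendix~\ref{app} states the classical results we use.

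\subsection*{Notation}
Cubes are open, and $Q_0:=(-\frac12,\frac12)^n$. We write $|A|$ for Lebesgue measure, and $s\wedge t$, $s\vee t$ for the minimum and maximum. The cube $Q/r:=\{y/r:y\in Q\}$ is a dilation about the origin, unlike $\tau Q$. Expectation and covariance are denoted by $\E$ and $\Cov$. The constant $C$ may change from line to line and depends at most on $n$ and $\tau$. Results of \cite{ABD} are numbered as in the arXiv version.

\section{Preliminary estimates}\label{sec:prelim}

We use the following results of \cite[Proposition~2.1, Remark~2.2 and Lemma~3.1]{ABD}.

\begin{theorem}\label{thm:ABD}
Let $f\in BV_\loc(\Omega)$. There is a Borel function $g_f:\Omega\to[\frac14,\frac12]$ such that $\Gsf(f,U)=\int_Ug_f\,d|Df|$ for every open $U\subset\Omega$. For every $\tau\in[0,1)$ one has $p_f^\tau\le g_f$ at $|Df|$-almost every point.
\end{theorem}

When $|Df|(\Omega)<\infty$ we abbreviate
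\[
\mu:=|Df|,\qquad\lambda:=g_f\,\mu,\qquad\omega(\eps):=\Gsf_\eps(f,\Omega)-\Gsf(f,\Omega).
\]
Then $\omega(\eps)$ is finite by \eqref{eq:poincare}, and tends to $0$ with $\eps$. We write $\langle\varphi\rangle_Q$ for the $\mu$-average of $\varphi$ on $Q$, with $\langle\varphi\rangle_Q=0$ if $\mu(Q)=0$.

\begin{lemma}\label{lem:excess}
Assume that $|Df|(\Omega)<\infty$.
\begin{enumerate}[(i)]
\item Every $\Fcal\in\Hcal_{\le\eps}(\Omega)$ satisfies $\sum_{Q\in\Fcal}\big(\Osf(f,Q)-\lambda(Q)\big)_+\le\omega(\eps)$.
\item For every $\varphi\in L^1(\mu;\R^m)$,
\[
V_\eps(\varphi):=\sup_{\Fcal\in\Hcal_{\le\eps}(\Omega)}\sum_{Q\in\Fcal}\int_Q|\varphi-\langle\varphi\rangle_Q|\,d\mu\longrightarrow0\qquad\text{as $\eps\to0$.}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $\Fcal$ is finite and that all terms are positive. For $0<s<1$ let $U:=\Omega\setminus\bigcup_{Q\in\Fcal}\overline{sQ}$. The cubes $sQ$ can be added to any family in $\Hcal_{\le\eps}(U)$. Hence
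\[
\Gsf_\eps(f,\Omega)\ge\sum_{Q\in\Fcal}\Osf(f,sQ)+\Gsf(f,U)\ge\sum_{Q\in\Fcal}\big(\Osf(f,sQ)-\lambda(Q)\big)+\Gsf(f,\Omega).
\]
Now let $s\to1$.

(ii) The functional $V_\eps$ is subadditive and $V_\eps(\varphi)\le2\|\varphi\|_{L^1(\mu)}$. So it suffices to consider $\varphi\in C_c(\Omega;\R^m)$, for which the claim follows from uniform continuity.
\end{proof}

\begin{lemma}[Perturbation]\label{lem:pert}
Let $u,v\in BV(Q)$ satisfy $|Du|(Q)>0$ and $|Dv|(Q)\le\delta|Du|(Q)$, with $\delta\le\frac12$. Then $|P_{u+v}(Q)-P_u(Q)|\le2\delta$.
\end{lemma}

\begin{proof}
By the triangle inequality and \eqref{eq:poincare},
\[
\big|\Osf(u+v,Q)-P_u(Q)|D(u+v)|(Q)\big|\le\Osf(v,Q)+P_u(Q)|Dv|(Q)\le|Dv|(Q).
\]
Divide by $|D(u+v)|(Q)\ge\frac12|Du|(Q)$.
\end{proof}

\begin{lemma}[Oscillation of monotone functions]\label{lem:kernel}
Let $v$ be bounded and non-decreasing on $J=(\alpha,\beta)$. Then
\[
\Osc(v,J)=\max_{t\in[\alpha,\beta]}\int_JK_J(s,t)\,dDv(s),\qquad
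K_J(s,t):=\frac{2(s\wedge t-\alpha)(\beta-s\vee t)}{(\beta-\alpha)^2}.
\]
\end{lemma}

\begin{proof}
Let $m$ be the mean of $v$. By monotonicity,
\[
\Osc(v,J)=\frac2{|J|}\int_J(v-m)_+=\max_t\frac2{|J|}\int_t^\beta(v-m).
\]
For fixed $t$ the last expression is linear in $v$, vanishes on constants, and equals $K_J(s,t)$ for $v=\one_{(s,\beta)}$. Up to a constant, $v=\int_J\one_{(s,\beta)}\,dDv(s)$ almost everywhere.
\end{proof}

\section{Monotone functions with a central gap}\label{sec:gap}

The next proposition is the source of the range \eqref{eq:range}.

\begin{proposition}\label{prop:gap}
Let $\tau$ satisfy \eqref{eq:range}. Let $u\in BV(Q_0)$ be non-constant and of the form $u(x)=h(x\cdot e)$, with $|e|=1$ and $h$ non-decreasing. If $|Du|(\tau Q_0)=0$, then some cube $Q'\subset Q_0$ satisfies $P_u(Q')>P_u(Q_0)$.
\end{proposition}

\begin{proof}
It suffices to find a finite family $\Fcal$ of subcubes of $Q_0$, possibly overlapping, with
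\begin{equation}\label{eq:split}
\sum_{Q'\in\Fcal}\Osf(u,Q')>\Osf(u,Q_0),\qquad\sum_{Q'\in\Fcal}|Du|(Q')\le|Du|(Q_0).
\end{equation}

\emph{Case 1: $\tau\ge\frac12$.} Let $\Fcal$ consist of the $2^n$ cubes obtained by bisecting the sides of $Q_0$. The second inequality in \eqref{eq:split} is clear. Subtracting a constant, we assume that $u=0$ on $\frac12Q_0$. Then $h=0$ on the interval $(-\theta,\theta):=\{x\cdot e:x\in\frac12Q_0\}$.

The center $z$ of a cube $Q'\in\Fcal$ is a vertex of $\frac12Q_0$, so $|z\cdot e|\le\theta$. Hence $u\ge0$ where $(x-z)\cdot e>0$, and $u\le0$ where $(x-z)\cdot e<0$. The function $\varphi(x):=\operatorname{sign}((x-z)\cdot e)$ has mean zero on $Q'$. Since $\ell(Q')=\frac12$, we get
\[
\Osf(u,Q')=2\int_{Q'}\Big|u-\fint_{Q'}u\Big|\ge2\int_{Q'}\varphi u=2\int_{Q'}|u|.
\]
The sum over $\Fcal$ is therefore at least $2\int_{Q_0}|u|$.

It remains to check that $\Osf(u,Q_0)<2\int_{Q_0}|u|$. Let $m:=\int_{Q_0}u$. If $m=0$ this is clear. If $m>0$, then $\Osf(u,Q_0)=2\int(u-m)_+<2\int u_+$. The case $m<0$ is symmetric.

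\emph{Case 2: $n=1$ and $\tau>\sqrt5-2$.} We may assume that $u$ is non-decreasing, and we translate $Q_0$ to $I=(0,1)$. Put $c:=\frac{1-\tau}2$ and $d:=1-c$. The condition on $\tau$ means that $c^2-3c+1>0$, that is, $c(1+d)<d$. We take $\Fcal=\{(0,d),(c,1)\}$. Since $|Du|((c,d))=0$, the second inequality in \eqref{eq:split} holds.

Write $u=u_L+u_R$, with $Du_L$ concentrated on $(0,c]$ and $Du_R$ on $[d,1)$. For $s,t\in(0,c]$,
\[
K_{(0,d)}(s,t)-K_I(s,t)=\frac{2(s\wedge t)(1-d)}{d^2}\big(d-(1+d)(s\vee t)\big)>0.
\]
Suppose that $u_L$ is not constant. Since $K_I(s,t)$ is strictly decreasing in $t\ge s$, the maximum in Lemma~\ref{lem:kernel} for $u_L$ on $I$ is attained at some $t\in(0,c]$. Consequently
\[
\Osc(u_L,I)<\Osc(u_L,(0,d))=\Osc(u,(0,d)).
\]
By symmetry, $\Osc(u_R,I)<\Osc(u,(c,1))$ if $u_R$ is not constant. At least one of $u_L,u_R$ is not constant, and $\Osc(u,I)\le\Osc(u_L,I)+\Osc(u_R,I)$. This proves \eqref{eq:split}.
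\end{proof}

Compactness turns this into a statement about general $BV$ functions.

\begin{corollary}\label{cor:gap}
Let $\tau$ satisfy \eqref{eq:range}. There is $\eta=\eta(n,\tau)>0$ with the following property. If $f\in BV(Q)$ satisfies
\[
P_f(Q)\ge\tfrac18,\qquad|Df(Q)|\ge(1-\eta)|Df|(Q),\qquad|Df|(\tau Q)\le\eta|Df|(Q),
\]
then there is a cube $Q'\subset Q$ with
\begin{equation}\label{eq:gain}
\Osf(f,Q')-P_f(Q)|Df|(Q')\ge\eta|Df|(Q).
\end{equation}
\end{corollary}

\begin{proof}
Suppose that the statement fails for each $\eta=1/j$. After normalization we obtain counterexamples $u_j$ on $Q_0$ with mean zero and $|Du_j|(Q_0)=1$. Along a subsequence, $u_j\to u$ in $L^1(Q_0)$, the vectors $Du_j(Q_0)$ converge to a unit vector $e$, and $|Du_j|$ converges weakly$^*$ in $Q_0$ to a measure $\gamma$ with $\gamma(Q_0)\le1$. Write $Du_j=\sigma_j|Du_j|$. Then
\[
\int_{Q_0}|\sigma_j-e|^2\,d|Du_j|=2-2e\cdot Du_j(Q_0)\to0.
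\]
Thus $Du=e\gamma$. So $|Du|=\gamma$ and, as $Q_0$ is convex, $u$ is a non-decreasing function of $x\cdot e$. Since $\tau Q_0$ is open, $|Du|(\tau Q_0)=0$. Moreover,
\[
P_{u_j}(Q_0)\to P:=\Osf(u,Q_0)\ge\tfrac18,
\]
so $u$ is not constant and $P_u(Q_0)\ge P$.

Proposition~\ref{prop:gap} gives $Q'\subset Q_0$ with $P_u(Q')>P$. Shrinking $Q'$ slightly, we may assume that $\overline{Q'}\subset Q_0$ and $\gamma(\partial Q')=0$. Then
\[
\Osf(u_j,Q')-P_{u_j}(Q_0)|Du_j|(Q')\to\Osf(u,Q')-P|Du|(Q')>0.
\]
Hence $u_j$ satisfies \eqref{eq:gain} with $\eta=1/j$ for large $j$, a contradiction.
\end{proof}

\section{Good families of cubes}\label{sec:good}

We now show that the cubes with little variation in $\tau Q$ can be removed from an almost optimal family.

\begin{proposition}\label{prop:good}
Let $\tau$ satisfy \eqref{eq:range}, let $\eta$ be as in Corollary~\ref{cor:gap}, and assume that $|Df|(\Omega)<\infty$. There are finite families $\Gcal_\eps\in\Hcal_{\le\eps}(\Omega)$ such that
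\begin{enumerate}[(i)]
\item $\sum_{Q\in\Gcal_\eps}\Osf(f,Q)\to\Gsf(f,\Omega)$ as $\eps\to0$;
\item $\mu(\tau Q)>\eta\,\mu(Q)$ for every $Q\in\Gcal_\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a finite $\Fcal_\eps\in\Hcal_{\le\eps}(\Omega)$, consisting of cubes of positive $\mu$-measure, with $\sum_{\Fcal_\eps}\Osf(f,Q)\ge\Gsf(f,\Omega)-\eps$. Then $\sum_{\Fcal_\eps}(\Osf(f,Q)-\lambda(Q))\ge-\eps$, and Lemma~\ref{lem:excess}(i) gives
\begin{equation}\label{eq:tight}
\sum_{Q\in\Fcal_\eps}|\Osf(f,Q)-\lambda(Q)|\le2\omega(\eps)+\eps.
\end{equation}
Let $\Gcal_\eps$ consist of the cubes of $\Fcal_\eps$ that satisfy (ii). By \eqref{eq:poincare}, it suffices to show that the total $\mu$-measure of the other cubes tends to $0$. We distribute them among three classes.

The class $\Bcal_1$ contains those with $P_f(Q)<\frac18$. Since $\lambda\ge\frac14\mu$, estimate \eqref{eq:tight} yields
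\[
\tfrac18\sum_{Q\in\Bcal_1}\mu(Q)\le2\omega(\eps)+\eps.
\]

The class $\Bcal_2$ contains those with $|Df(Q)|<(1-\eta)\mu(Q)$. Write $Df=\sigma\mu$ with $|\sigma|=1$. These cubes have $|\langle\sigma\rangle_Q|<1-\eta$, whence
\[
\eta\sum_{Q\in\Bcal_2}\mu(Q)\le V_\eps(\sigma).
\]

The class $\Bcal_3$ contains the remaining ones. Each $Q\in\Bcal_3$ has a subcube $Q'$ satisfying \eqref{eq:gain}. Therefore
\begin{align*}
\eta\,\mu(Q)&\le\Osf(f,Q')-\lambda(Q')+\int_{Q'}(g_f-\langle g_f\rangle_Q)\,d\mu+\big(\langle g_f\rangle_Q-P_f(Q)\big)\mu(Q')\\
&\le\Osf(f,Q')-\lambda(Q')+\int_Q|g_f-\langle g_f\rangle_Q|\,d\mu+|\lambda(Q)-\Osf(f,Q)|.
\end{align*}
The cubes $Q'$ are disjoint, so Lemma~\ref{lem:excess}(i) and \eqref{eq:tight} give
\[
\eta\sum_{Q\in\Bcal_3}\mu(Q)\le3\omega(\eps)+\eps+V_\eps(g_f).
\]
All three bounds tend to $0$, by Lemma~\ref{lem:excess}(ii).
\end{proof}

\section{Upper bound}\label{sec:upper}

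\begin{proof}[Proof of Theorem~\ref{thm:main}]
The identity $g_f=p_f^\tau$ is local, so we may assume that $|Df|(\Omega)<\infty$. Write $p:=p_f^\tau$. The functions $P_f^\tau(\cdot,\eps)$ are lower semicontinuous, take values in $[0,\frac12]$, and decrease to $p$ as $\eps\to0$.

Let $Q\in\Gcal_\eps$. For every $y\in\tau Q$ we have $P_f(Q)\le P_f^\tau(y,\eps)$, and so
\[
P_f(Q)-\langle p\rangle_Q\le\big(P_f^\tau(y,\eps)-p(y)\big)+|p(y)-\langle p\rangle_Q|.
\]
The right-hand side is non-negative on all of $Q$. We average over $\tau Q$ with respect to $\mu$, multiply by $\mu(Q)$, and use Proposition~\ref{prop:good}(ii). Summing over $\Gcal_\eps$, we obtain
\[
\sum_{Q\in\Gcal_\eps}\Osf(f,Q)\le\int_\Omega p\,d\mu+\frac1\eta\int_\Omega\big(P_f^\tau(\cdot,\eps)-p\big)\,d\mu+\frac1\eta V_\eps(p).
\]
The last two terms tend to $0$, by dominated convergence and Lemma~\ref{lem:excess}(ii). Proposition~\ref{prop:good}(i) then gives $\int_\Omega g_f\,d\mu\le\int_\Omega p\,d\mu$. Since $p\le g_f$ almost everywhere by Theorem~\ref{thm:ABD}, the two functions agree almost everywhere.
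\end{proof}

\section{A periodic profile}\label{sec:periodic}

Define
\[
E:=\big([11,12]\cup[14,15]\big)+26\Z,\qquad w(t):=\int_0^t\one_E,\qquad W(x):=w(x_1)\quad(x\in\R^n).
\]
We call the components of $E$ \emph{blocks}. The distances between consecutive block centers are alternately $3$ and $23$. Considering separately $r\le1$, $1\le r\le26$ and $r\ge26$, one finds
\begin{equation}\label{eq:density}
|E\cap(s-r,s+r)|\ge r/26\qquad\text{for all $s\in E$ and $r>0$.}
\end{equation}
The interval $J^*:=(-11,37)$ contains two blocks, and its center $13$ is at distance $1$ from $E$. By symmetry about the center, $\Osc(w,J^*)=\frac1{24}(\frac12+22)=\frac{15}{16}$. Thus $P_w(J^*)=\frac{15}{32}$. The goal of this section is the following statement.

\begin{proposition}\label{prop:periodic}
Every cube $Q\subset\R^n$ satisfies $P_W(Q)\le\frac{15}{32}$. If $0\le\tau<\frac1{24}$, then
\[
q(n,\tau):=\sup\big\{P_W(Q):\tau Q\cap(E\times\R^{n-1})\ne\emptyset\big\}<\tfrac{15}{32}.
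\]
\end{proposition}

\subsection{Optimal intervals}

\begin{lemma}\label{lem:intervals}
Every bounded open interval $J$ satisfies $P_w(J)\le\frac{15}{32}$. If $P_w(J_j)\to\frac{15}{32}$, then, after translations by multiples of $26$, the endpoints of $J_j$ converge to those of $J^*$.
\end{lemma}

\begin{proof}
Put $p:=\sup_JP_w(J)\ge\frac{15}{32}$.

\emph{Step 1. Compactness.} Let $J=(c-r,c+r)$ with $M:=|E\cap J|>0$. Let $s$ be uniformly distributed on $E\cap J$, and write $S:=(s-c)/r$ and $T:=(t-c)/r$. Then $K_J(s,t)=\frac12(1-|S-T|-ST)$, so Lemma~\ref{lem:kernel} gives
\begin{equation}\label{eq:deficit}
\Delta:=1-2P_w(J)=\min_{t\in\overline J}\E\big[|S-T|+ST\big].
\end{equation}
Fix a minimizing $t$ and put $\delta:=\E|S-T|\in[0,2]$. We have $|S-T|+ST\ge S^2$ because $|S|\le1$. Also $\E[ST]\ge T^2-|T|\delta\ge-\delta^2/4$. Hence
\begin{equation}\label{eq:deficit2}
\Delta\ge\E S^2,\qquad\Delta\ge\delta-\delta^2/4.
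\end{equation}
Suppose that $\Delta<\frac{59}{900}$; note that $\frac{59}{900}>\frac1{16}\ge1-2p$. The second inequality gives $\delta<\frac1{15}$. Since the density of $s$ is at most $1/M$, we get
\begin{equation}\label{eq:concentration}
M/4\le\E|s-t|<r/15.
\end{equation}
By the first inequality in \eqref{eq:deficit2}, some point of $E$ lies within $r/2$ of $c$. So $M\ge1\wedge\frac r2$. Together with \eqref{eq:concentration}, this forces $M\ge1$ and $r>\frac{15}4$.

Since $w(y)-y/13$ is bounded, $P_w(J)\to\frac14$ as $r\to\infty$, uniformly in $c$. Maximizing sequences are thus precompact modulo $26\Z$, and their limit points are maximizers. It remains to show that every maximizer $J=(\alpha,\beta)$ equals $J^*$ modulo $26\Z$. For such an interval $\Delta\le\frac1{16}$.

\emph{Step 2. No endpoint of $J$ is interior to a block.} Suppose that $\beta$ is; the case of $\alpha$ is symmetric. For small $\rho>0$, the interval $J':=(\alpha,\beta-\rho)$ contains $t$, and $|E\cap J'|=M-\rho$. Extend $K_{J'}(\cdot,t)$ by zero. For $s\in J$ we have
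\[
K_{J'}(s,t)\ge\frac{2(s\wedge t-\alpha)(\beta-\rho-s\vee t)}{(2r)^2}\ge K_J(s,t)-\frac\rho r.
\]
Since $M/r<\frac4{15}<p$, it follows that $\Osc(w,J')\ge pM-\rho M/r>p(M-\rho)$. This contradicts the definition of $p$.

\emph{Step 3. $J$ contains exactly two blocks, with centers at distance $3$.} By Step~2, $M$ is an integer, and $E\cap J$ consists, up to endpoints, of $M$ whole blocks. Let $c_1<\dots<c_M$ be their centers, and let $c_0,c_{M+1}$ be the centers of the adjacent blocks. We have $|c_{i+j}-c_i-13j|\le10$. In particular $2r\le13M+23$. By Jensen's inequality,
\[
\E|s-t|\ge\frac1M\sum_{i=1}^M|c_i-t|.
\]

If $M\ge3$, put $j:=\lceil M/2\rceil\ge2$ and pair $c_i$ with $c_{i+j}$ for $1\le i\le\lfloor M/2\rfloor$. There are at least $M/3$ pairs, and each has $c_{i+j}-c_i\ge8j\ge4M$. So $\E|s-t|\ge4M/3$, while $r\le11M$. This contradicts \eqref{eq:concentration}.

If $M=2$ and $c_2-c_1=23$, then $\E|s-t|\ge\frac{23}2$ and $r\le\frac{49}2$. This again contradicts \eqref{eq:concentration}.

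If $M=1$, then \eqref{eq:deficit2} gives $|c_1-c|=r|\E S|\le r/4$. Hence $J\supset(c_1-\frac{3r}4,c_1+\frac{3r}4)$. Another block begins at distance $\frac52$ from $c_1$, so $r\le\frac{10}3$. This contradicts $r>\frac{15}4$.

\emph{Step 4. Conclusion.} Shift the coordinate so that the two blocks are $[-2,-1]$ and $[1,2]$. Then $(-2,2)\subset J\subset(-24,24)$, and we must show that $J=(-24,24)$. By symmetry assume $c\ge0$, and put $\kappa:=c/r\in[0,1)$. Then $r(1+\kappa)\le24$, and \eqref{eq:deficit} becomes
\[
\Delta=\kappa^2+\frac1r\min_{t\in\overline J}\big(\E|s-t|-\kappa t\big).
\]
The function $t\mapsto\E|s-t|$ is convex and $C^1$, and it equals $\frac32+\frac12(t-1)^2$ on $[1,2]$. The minimum is therefore attained at $t=1+\kappa$, and
\[
\Delta=\kappa^2+\frac{(1-\kappa)(3+\kappa)}{2r}\ge\kappa^2+\frac{(1-\kappa^2)(3+\kappa)}{48}\ge\frac{1+15\kappa^2}{16}.
\]
Since $\Delta\le\frac1{16}$, we conclude that $\kappa=0$ and $r=24$.
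\end{proof}

\subsection{Rotated cubes}
Let $Q$ have sidelength $\ell$, and let $c$ be the first coordinate of its center. Let $a=a_1\ge\dots\ge a_n\ge0$ be the absolute values of the first components of its $n$ unit edge vectors, so that $\sum a_i^2=1$. Take independent random variables $U_1,\dots,U_n$, uniform on $(-\frac12,\frac12)$, and put
\[
X:=\sum_{i=1}^na_iU_i,\qquad\phi(s):=\ell^{-1}w(c+\ell s).
\]
The function $\phi$ is non-decreasing and $1$-Lipschitz. If $|DW|(Q)>0$, then
\begin{equation}\label{eq:prob}
P_W(Q)=\frac{\E|\phi(X)-\E\phi(X)|}{\E\phi'(X)}.
\end{equation}

\begin{lemma}\label{lem:rotated}
With this notation,
\[
P_W(Q)\le\min\left\{\frac{15}{32}\,a+\frac{3(1-a^2)}{16a},\ \frac{\sqrt{3+a^2}}4\right\}.
\]
\end{lemma}

\begin{proof}
We may assume that $|DW|(Q)>0$.

\emph{Step 1. A conditioning estimate.} For an even bounded Borel function $\zeta\ge0$ on $(-\frac12,\frac12)$, put $\zeta^*:=\sup_{0<\theta\le1}\frac1\theta\int_{-1/2}^{-1/2+\theta}\zeta$. We claim that
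\begin{equation}\label{eq:cond}
\E[\zeta(U_i)\phi'(X)]\le\zeta^*\,\E\phi'(X)\qquad\text{for $i\ge2$.}
\end{equation}
If $a_i=0$, this follows from independence. Otherwise, condition on $X$ and on all $U_k$ with $k\ne1,i$. Then $U_i$ is uniform on the intersection of $(-\frac12,\frac12)$ with an interval of length $a/a_i\ge1$. This intersection has $-\frac12$ or $\frac12$ as an endpoint, which proves \eqref{eq:cond}.

\emph{Step 2. The first bound.} For an event $B$ and an integrable variable $\xi$ one has $2\Cov(\one_B,\xi)\le\E|\xi-\E\xi|$, with equality for $B=\{\xi>\E\xi\}$. So the numerator in \eqref{eq:prob} equals $2\Cov(\one_{\{X>t\}},\phi(X))$ for some $t$. Put
\[
Y:=X-aU_1,\qquad\chi(y):=\mathbb P(aU_1+y>t),\qquad\bar\phi(y):=\E\phi(aU_1+y).
\]
Then
\[
\Cov(\one_{\{X>t\}},\phi(X))=\E\Cov\big(\one_{\{X>t\}},\phi(X)\,\big|\,Y\big)+\Cov(\chi(Y),\bar\phi(Y)).
\]
Given $Y$, the variable $X$ is uniform on an interval of length $a$. By Lemma~\ref{lem:intervals}, twice the first term is at most $\frac{15}{32}a\,\E\phi'(X)$.

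The functions $y/a-\chi(y)$ and $\bar\phi(y)$ are non-decreasing, so their values at $Y$ have non-negative covariance. Integrating by parts in each $U_i$, we obtain
\[
\Cov(\chi(Y),\bar\phi(Y))\le\frac1a\E[Y\phi(X)]=\frac1a\sum_{i\ge2}a_i^2\,\E[\zeta(U_i)\phi'(X)],
\]
where $\zeta(u):=\frac12(\frac14-u^2)$. Here $\zeta^*=\max_\theta(\frac\theta4-\frac{\theta^2}6)=\frac3{32}$. The first bound now follows from \eqref{eq:cond}.

\emph{Step 3. The second bound.} Write $U_i=\Phi(Z_i)-\frac12$, where $Z$ is a standard Gaussian vector and $\Phi$ is the normal distribution function. This time define $\zeta$ by $\zeta(\Phi(z)-\frac12):=e^{-z^2}$. We apply Theorem~\ref{thm:pisier} to $\phi(X)$ as a function of $Z$, and then the Cauchy--Schwarz inequality and \eqref{eq:cond}. Since $\zeta\le1$, this gives
\[
\E|\phi(X)-\E\phi(X)|\le\frac12\E\Big[\phi'(X)\Big(\sum_ia_i^2\zeta(U_i)\Big)^{1/2}\Big]\le\frac12\sqrt{a^2+\zeta^*(1-a^2)}\;\E\phi'(X).
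\]
The function $\zeta$ is even, increases on $(-\frac12,0)$, and has integral $b:=1/\sqrt3$. So $\int_{-1/2}^{-1/2+\theta}\zeta$ is at most $b\theta$ for $\theta\le\frac12$, and at most $b\wedge(\frac b2+\theta-\frac12)$ for $\theta\ge\frac12$. It follows that $\zeta^*\le\frac{2b}{1+b}=\sqrt3-1<\frac34$, which gives the second bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:periodic}]
If $a\le\frac7{10}$, Lemma~\ref{lem:rotated} gives $P_W(Q)\le\frac14\sqrt{3.49}<\frac{15}{32}$. If $a\ge\frac7{10}$, it gives
\[
P_W(Q)\le\frac{15}{32}-\frac{3(1-a)(3a-2)}{32a}\le\frac{15}{32}.
\]
This proves the first claim. It also shows that $a\to1$ along any sequence of cubes with $P_W(Q_j)\to\frac{15}{32}$.

Suppose that such a sequence satisfies $\tau Q_j\cap(E\times\R^{n-1})\ne\emptyset$, with $\tau<\frac1{24}$. Let $c_j,\ell_j,X_j,\phi_j$ be the associated objects, and put $J_j:=(c_j-\frac{\ell_j}2,c_j+\frac{\ell_j}2)$. Since $\sum_ia_i\to1$ along the sequence,
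\begin{equation}\label{eq:near}
\dist(c_j,E)\le(\tau+o(1))\,\ell_j/2.
\end{equation}
By \eqref{eq:density}, the numbers $\E\phi_j'(U_1)=|E\cap J_j|/\ell_j$ are bounded away from $0$ for large $j$. Moreover, $X_j\to U_1$ uniformly, and the densities of $X_j$ converge in $L^1$ to that of $U_1$. As $0\le\phi_j'\le1$, formula \eqref{eq:prob} shows that $P_W(Q_j)-P_w(J_j)\to0$. Lemma~\ref{lem:intervals} now gives $\ell_j\to48$ and $\dist(c_j,E)\to1$. By \eqref{eq:near} we get $1\le24\tau$, a contradiction.
\end{proof}

\section{Failure for nearly centered cubes}\label{sec:centered}

\subsection{Construction of a Cantor function}
Set
\[
r_1:=1,\qquad r_{k+1}:=\frac{r_k}{26\cdot2^k},\qquad\Sigma_0:=\R,\qquad\Sigma_k:=\{t\in\Sigma_{k-1}:t/r_k\in E\}.
\]
A \emph{$k$-cell} is an interval $[26jr_k,26(j+1)r_k]$, $j\in\Z$, contained in $\Sigma_{k-1}$. A \emph{$k$-block} is a component of $\Sigma_k$. Each $k$-cell contains two $k$-blocks. Each $k$-block has length $r_k$ and is the union of $2^k$ consecutive $(k+1)$-cells.

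Put $h_k(t):=13^k\int_0^t\one_{\Sigma_k}$ and $m_k:=13^kr_k$. Across a $(k+1)$-cell, both $h_k$ and $h_{k+1}$ increase by $2^{-k}m_k=2m_{k+1}$. By induction, all $h_i$ with $i\ge k$ agree outside the interiors of the $(k+1)$-cells. Being monotone, they converge uniformly to a continuous non-decreasing function $h$, and
\begin{equation}\label{eq:approx}
\|h-h_k\|_\infty\le2^{-k}m_k.
\end{equation}
The measure $\nu:=Dh$ is concentrated on the Lebesgue null set $\Sigma:=\bigcap_k\Sigma_k$. It gives mass $m_k$ to each $k$-block and mass $2m_k$ to each $k$-cell. We define
\[
F(x):=h(x_1),\qquad\text{so that}\qquad|DF|=\nu\otimes\mathcal L^{n-1}.
\]

For $t\in\Sigma$, let $B_k(t)$ be the $k$-block containing $t$. Let $z_k(t)$ be the right endpoint of the right-hand $k$-block in the $k$-cell containing $t$.

\begin{lemma}\label{lem:typical}
For $\nu$-almost every $t\in\Sigma$:
\begin{enumerate}[(i)]
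\item $\dist(t,\partial B_k(t))>r_k/k^2$ for all large $k$;
\item $0\le z_k(t)-t\le r_k/k$ for infinitely many $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restrict $\nu$ to a $1$-cell and normalize it. Each $k$-cell contains $2^{k+1}$ cells of the next generation, all of the same mass. Number them from left to right, and let $\xi_k(t)$ be the number of the one containing $t$. The variables $\xi_k$ are defined almost everywhere, and are independent and uniformly distributed.

The inequality in (i) fails with probability at most $2(k^{-2}+2^{-k})$, which is summable. The inequality in (ii) holds when $\xi_k$ takes one of its $\lfloor2^k/k\rfloor$ largest values. These events are independent and have probability at least $1/(4k)$. The two Borel--Cantelli lemmas finish the proof.
\end{proof}

\subsection{Comparison with the periodic profile}

\begin{lemma}\label{lem:compare}
Let $\tau\in[0,1)$, and let $x\in\R^n$ be such that $x_1\in\Sigma$ satisfies Lemma~\ref{lem:typical}(i). For all large $k$, every cube $Q$ with $x\in\tau Q$ and
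\begin{equation}\label{eq:window}
k^{-3}r_k<\ell(Q)\le(k-1)^{-3}r_{k-1}
\end{equation}
satisfies $|P_F(Q)-P_W(Q/r_k)|\le Ck^32^{-k}$.
\end{lemma}

\begin{proof}
Write $\ell:=\ell(Q)$ and $F_k(y):=h_k(y_1)$. For large $k$, the diameter of $Q$ is at most $r_{k-1}/(k-1)^2$. So the projection of $Q$ on the first axis lies in $B_{k-1}(x_1)$. On $Q$ we then have $F_k(y)=m_kW(y/r_k)$ up to an additive constant. Hence $P_{F_k}(Q)=P_W(Q/r_k)$.

The cube $Q$ contains the axis-parallel cube with center $x$ and sidelength $(1-\tau)\ell/\sqrt n$. Since $x_1/r_k\in E$, estimates \eqref{eq:density} and \eqref{eq:window} give
\[
|DF_k|(Q)\ge C^{-1}13^k\ell^n\ge C^{-1}k^{-3}m_k\ell^{n-1}.
\]
Lines parallel to the first axis meet $Q$ in intervals. On such an interval, the variations of $h$ and $h_k$ differ by at most $2\|h-h_k\|_\infty$. Thus \eqref{eq:approx} yields
\[
\big||DF|(Q)-|DF_k|(Q)\big|+|\Osf(F,Q)-\Osf(F_k,Q)|\le C2^{-k}m_k\ell^{n-1}.
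\]
The claim follows from the last two displays.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centered}]
Lemma~\ref{lem:compare} applies at $|DF|$-almost every $x$. Every small cube satisfies \eqref{eq:window} for exactly one $k$, and $k\to\infty$ as $\ell(Q)\to0$. If $x\in\tau Q$, then $x/r_k$ lies in $\tau(Q/r_k)\cap(E\times\R^{n-1})$. Proposition~\ref{prop:periodic} therefore gives
\[
p_F^{1/2}(x)\le\tfrac{15}{32},\qquad p_F^\tau(x)\le q(n,\tau)<\tfrac{15}{32}\quad\text{for $\tau<\tfrac1{24}$.}
\]

For the lower bound, choose $j$ with $x_1/r_k\in[26j,26j+26]$, and put
\[
Q_k:=\big((26j-11)r_k,(26j+37)r_k\big)\times\prod_{i=2}^n(x_i-24r_k,x_i+24r_k).
\]
Then $x\in\frac12Q_k$, condition \eqref{eq:window} holds for large $k$, and $P_W(Q_k/r_k)=P_w(J^*)=\frac{15}{32}$. Hence $p_F^{1/2}(x)=\frac{15}{32}$. By Theorem~\ref{thm:main}, $g_F=\frac{15}{32}$ almost everywhere.
\end{proof}

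\section{Failure for uncentered cubes}\label{sec:uncentered}

We now add to $F$ jumps of relative size $k^{-3/2}$ in the gaps of generation $k$. These sizes are summable. They are also much larger than $k^{-2}$, which is the relative variation of $F$ in a corner of relative depth $1/k$.

\begin{proof}[Proof of Theorem~\ref{thm:uncentered}]
We first take $n=2$.

\emph{Step 1. Construction.} Consider the striped set
\[
H:=\{y\in\R^2:0<y_1<2,\ \lfloor y_1+y_2\rfloor\text{ is odd}\}.
\]
Let $Z_k:=\{z_k(t):t\in\Sigma\}$, which has one point in each $k$-cell. Define
\[
\psi_k(x):=k^{-3/2}m_k\sum_{z\in Z_k}\one_H\Big(\frac{x_1-z}{r_k},\frac{x_2}{r_k}\Big),\qquad\psi:=\sum_{k\ge1}\psi_k,\qquad f:=F+\psi.
\]
For $z\in Z_k$, the interval $(z,z+2r_k)$ is disjoint from $\Sigma_k$, and its closure is interior to a $k$-cell. The series defining $\psi$ converges uniformly.

If $I$ is a bounded interval with $|I|\ge1$, the perimeter of $H$ in $\R\times I$ is at most $C|I|$. By scaling, $|D\psi_i|(\Gamma\times I)\le Ci^{-3/2}\nu(\Gamma)|I|$ for every $i$-cell $\Gamma$ and every $I$ with $|I|\ge r_i$. Consequently, if $A$ is a finite union of $k$-cells and $|I|\ge r_k$, then
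\begin{equation}\label{eq:tail}
|DF|(A\times I)+\sum_{i\ge k}|D\psi_i|(A\times I)\le C\nu(A)|I|.
\end{equation}
Taking $k=1$ shows that $f\in BV_\loc(\R^2)$. The measure $D\psi$ is concentrated on a countable union $L$ of lines. Since $\nu$ has no atoms, $|DF|(L)=0$. Hence $|Df|=|DF|+|D\psi|$ and $D^cf=DF$.

\emph{Step 2. The value of $g_f$.} Apply Theorem~\ref{thm:morse}(ii) to the measure $|Df|$ and the function $\one_L$. At $|DF|$-almost every $x$, we get $|D\psi|(Q)/|DF|(Q)\to0$ as $\ell(Q)\to0$ with $x\in\frac12Q$. Lemma~\ref{lem:pert} gives $p_f^{1/2}(x)=p_F^{1/2}(x)$. By Theorems~\ref{thm:main} and~\ref{thm:centered}, $g_f=\frac{15}{32}$ at $|DF|$-almost every point.

\emph{Step 3. Choice of the scales.} Consider the events
\begin{equation}\label{eq:phase}
x_2/r_k\in[\tfrac14,\tfrac12)+\Z.
\end{equation}
On each interval $[j,j+1)$, $j\in\Z$, they have Lebesgue measure $\frac14$. They are independent there, because $r_k/r_{k+1}$ is a multiple of $4$. So, given any infinite set of indices, almost every $x_2$ satisfies \eqref{eq:phase} for infinitely many of them. By Lemma~\ref{lem:typical}(ii) and Fubini's theorem, for $|DF|$-almost every $x$ there are infinitely many $k$ for which both \eqref{eq:phase} and $0\le z_k(x_1)-x_1\le r_k/k$ hold. Fix such an $x$ and such a $k>8$, and put $z:=z_k(x_1)$.

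\emph{Step 4. Choice of the square.} We use coordinates $y$ in which a point of the plane is written as $(z+r_ky_1,r_ky_2)$. The point $x$ has coordinates $\bar y$ with $-1/k\le\bar y_1\le0$. Put
\[
v:=(-2/k,\bar y_2),\qquad N:=\lceil v_1+v_2\rceil,\qquad d:=N-v_1-v_2.
\]
By \eqref{eq:phase}, $\frac12<d<1$. The square
\[
S:=\{y:|y_1-v_1-d|+|y_2-v_2|<d\}
\]
has left vertex $v$ and contains $\bar y$. It lies in $\{-2/k<y_1<2\}$. On $S$, the sum $y_1+y_2$ ranges over $(N-d,N+d)$, and the line $y_1+y_2=N$ bisects $S$ parallel to two of its sides. Thus $S':=\{y\in S:\lfloor y_1+y_2\rfloor\text{ is odd}\}$ is one of the two halves, up to a null set.

Let $Q\ni x$ be the square $S$ in the original coordinates, and let $u$ be the function on $Q$ that corresponds to $k^{-3/2}m_k\one_{S'}$. Then
\begin{equation}\label{eq:mainterm}
P_u(Q)=\tfrac12,\qquad|Du|(Q)=\sqrt2\,d\,k^{-3/2}m_kr_k.
\end{equation}

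\emph{Step 5. The remainder $f-u$.} The projection of $Q$ on the first axis lies in a single $k$-cell, and so in $\Sigma_{k-1}$. Hence $\psi_i=0$ on $Q$ for $i<k$.

Let $T:=\{y\in S:y_1\le0\}$ be the tip of $S$. On $T$ we have $|y_2-v_2|<y_1-v_1\le2/k$, so that $y_1+y_2<v_1+v_2+4/k<N$. Thus $T$ is either contained in $S'$ or disjoint from it. Since $H\cap S=S'\setminus T$, and $T$ has perimeter $4/k$ in $S$,
\[
|D(\psi_k-u)|(Q)\le4k^{-5/2}m_kr_k.
\]

The derivative of $F+\sum_{i>k}\psi_i$ is concentrated on $\Sigma_k\times\R$, which meets $Q$ only in the tip. The tip is contained in $A\times I$, where $|I|=4r_k/k\ge r_{k+1}$ and $A$ is the union of the $\lceil2^{k+1}/k\rceil$ rightmost $(k+1)$-cells in the block $[z-r_k,z]$. We have $\nu(A)\le3m_k/k$. Applying \eqref{eq:tail} with $k+1$ in place of $k$, we get
\[
\Big|D\Big(F+\sum_{i>k}\psi_i\Big)\Big|(Q)\le Ck^{-2}m_kr_k.
\]
Comparing with \eqref{eq:mainterm}, we find $|D(f-u)|(Q)\le Ck^{-1/2}|Du|(Q)$. For large $k$, Lemma~\ref{lem:pert} gives $P_f(Q)\ge\frac12-Ck^{-1/2}$. Letting $k\to\infty$ along the scales of Step~3, we conclude that $p_f^1(x)=\frac12$.

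\emph{Step 6. Conclusion.} For $n>2$ we use the same $f$, as a function of $(x_1,x_2)$ only. Step~2 is unchanged, with $L\times\R^{n-2}$ in place of $L$. In Steps~4 and~5 we multiply $Q$ by an $(n-2)$-dimensional cube of the same sidelength, which does not change the quotient. Finally, the integral inequality in the theorem follows because $p_f^1\ge p_f^{1/2}=g_f$ at $|Df|$-almost every point.
\end{proof}

The squares above carry very little variation compared with their doubles. This is the only way in which $p_f^1$ can exceed $g_f$.

\begin{proposition}\label{prop:doubling}
Let $f\in BV_\loc(\Omega)$. For $|Df|$-almost every $x$ the following holds. If $x\in Q_j$, $\ell(Q_j)\to0$ and $\liminf_jP_f(Q_j)>g_f(x)$, then $|Df|(Q_j)/|Df|(2Q_j)\to0$.
\end{proposition}

\begin{proof}
We may assume that $|Df|(\Omega)<\infty$. Fix $\delta>0$. Let $A_\delta$ be the set of points $x$ at which Theorem~\ref{thm:morse}(ii) holds for $g_f$ with $\tau=\frac12$, and which lie in arbitrarily small cubes $Q$ with
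\[
P_f(Q)\ge g_f(x)+2\delta,\qquad\mu(Q)\ge\delta\mu(2Q).
\]
It suffices to show that $A_\delta$ is $\mu$-null. When such a cube is small enough, $\int_{2Q}|g_f-g_f(x)|\,d\mu\le\delta^2\mu(2Q)\le\delta\mu(Q)$. Hence
\[
\Osf(f,Q)-\lambda(Q)\ge\delta\mu(Q)\ge\delta^2\mu(2Q).
\]
Among the cubes satisfying this inequality, keep those with $\ell(Q)\le\eps$. We apply Theorem~\ref{thm:morse}(i), with $\tau=\frac23$, to the corresponding cubes $\frac32Q$, whose closures lie in $2Q$. By Lemma~\ref{lem:excess}(i), the outer $\mu$-measure of $A_\delta$ is at most $\delta^{-2}\omega(\eps)$. Now let $\eps\to0$.
\end{proof}

\section{Two remaining questions}\label{sec:questions}

We have no reason to believe that the numbers $\frac1{24}$, $\sqrt5-2$ and $\frac12$ in Corollary~\ref{cor:range} are optimal. Sections~\ref{sec:gap}--\ref{sec:upper} show that $\Tcal_n$ contains every $\tau\in(0,1)$ for which the conclusion of Proposition~\ref{prop:gap} is true.

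\begin{question}
What is $\inf\Tcal_n$? Does it depend on $n$?
\end{question}

The proof of Theorem~\ref{thm:uncentered} uses the gaps in the support of $DF$. It is less clear what happens where the density is as small as possible.

\begin{question}
Is $p_f^1=\frac14$ at $|Df|$-almost every point of $\{g_f=\frac14\}$?
\end{question}

\appendix
\section{Some classical results}\label{app}

The first statement consists of Morse's measure covering theorem, specialized to cubes, and the differentiation theorem that follows from it. See \cite[Theorem~1.147]{FL} and \cite[Appendix~A]{ABD}.

\begin{theorem}\label{thm:morse}
Let $\mu$ be a non-negative Radon measure on $\Omega$, and let $\tau\in[0,1)$.
\begin{enumerate}[(i)]
\item Let $A\subset\Omega$, and let $\Fcal$ be a family of cubes such that every $x\in A$ lies in $\tau Q$ for arbitrarily small $Q\in\Fcal$. Then there are countably many cubes of $\Fcal$ whose closures are disjoint and cover $\mu$-almost all of $A$.
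\item Let $\varphi\in L^1_\loc(\mu)$. For $\mu$-almost every $x$, one has $\fint_Q|\varphi-\varphi(x)|\,d\mu\to0$ as $\ell(Q)\to0$ with $x\in\tau Q$.
\end{enumerate}
\end{theorem}

The second is the $L^1$ case of the Maurey--Pisier inequality \cite[Chapter~2]{Pis}.

\begin{theorem}\label{thm:pisier}
Let $Z$ be a standard Gaussian vector in $\R^n$, and let $\Psi:\R^n\to\R$ be Lipschitz. Then
\[
\E|\Psi(Z)-\E\Psi(Z)|\le\sqrt{\pi/2}\;\E|\nabla\Psi(Z)|.
\]
\end{theorem}

\end{document}
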